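# Transcritical flow of a stratified fluid over high topography: saturation in the forced Gardner equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Flow of a stratified fluid over a broad obstacle, started from rest, is studied using the forced Gardner equation with cubic coefficient $\alpha>0$. The existing classification of transcritical regimes is formal, and it covers only obstacles low enough to support a hydraulic transition at the crest. We treat higher obstacles. Let $\Delta$ be the detuning from the long-wave speed. For $\alpha\Delta<1$ we prove that, above an explicit height, the flow saturates in the limit of large width and long time. The crest becomes supercritical, and the upstream wave is a solibore of amplitude $1/\alpha$ followed by a plateau and, if $\Delta<0$, a rarefaction wave. This wave does not depend on the obstacle. The explicit height is less than 1.62 times the height at which the crest transition ceases to exist. We also prove that a broad transcritical obstacle has a lasting upstream influence if $\alpha\Delta<1$ and none if $\alpha\Delta>1$, which corrects part of the known classification. The lee side is described by a formal construction in which a solibore is trapped on the slope.

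## 1. Introduction

When a stratified stream meets a long ridge at nearly the speed of a long internal wave, the disturbance grows until nonlinearity and dispersion limit it. For the forced Korteweg–de Vries (KdV) equation, Grimshaw & Smyth (1986) described the outcome as a steady hydraulic flow, critical at the crest, with an undular bore on each side. At larger amplitudes the appropriate model is the forced Gardner equation

$$-u_t-\Delta u_x+6uu_x-6\alpha u^2u_x+u_{xxx}+G_x=0. \tag{1.1}$$

Here $u$ is the interfacial displacement and $G$ is the topography. We take $\alpha>0$, the sign for a two-layer fluid, and

$$G(x)=g(x/l),\qquad u(x,0)=0. \tag{1.2}$$

The profile $g$ is a Schwartz function with $g(0)=G_m$ and $Xg'(X)<0$ for $X\ne0$, for example a Gaussian. The standard existence theory (Kato 1983) is unaffected by such a source, and the momentum and energy balances bound the $H^1$ norm on finite time intervals. The solution is therefore global, smooth and rapidly decreasing in $x$.

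Melville & Helfrich (1987) found numerically that the upstream wave can be a monotone bore, or solibore. Grimshaw, Chan & Chow (2002) developed the hydraulic theory of (1.1). Kamchatnov et al. (2013), referred to below as K13, combined it with the modulation theory of Kamchatnov et al. (2012) and classified the flows that are critical at the crest. Such flows require $\alpha^2G_m<(1-2\alpha\Delta/3)^{3/2}$, and K13 does not treat higher obstacles.

Other hydraulic problems with a non-convex flux suggest what happens for higher obstacles. Control can move to the approach, and the flow can leap between two supercritical branches (Lawrence 1993; Haynes, Johnson & Hurst 1993; see also Baines & Johnson 2016). For Rossby waves, Johnson & Clarke (1999) identified single and twin leaps with kink solitons and located them by hydraulic theory. The physical picture used here is due to these authors. Their results, like those of K13, rest on formal asymptotics, computation or experiment. We know of no proof that the solution of (1.1)–(1.2) approaches any transcritical regime.

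We give such a proof for the flow upstream of, and over the crest of, a high obstacle. No steady state or modulated wave form is assumed. The method combines weighted identities of Kato's type with relative entropy (Dafermos 1979).

Section 2 reviews the hydraulic approximation and states the results. Section 3 derives the balance laws, and section 4 contains the proofs. Section 5 gives the downstream closure, which is formal. Section 6 concludes.

## 2. Hydraulic approximation

### 2.1. Subcritical, supercritical and crest-controlled flows

We scale $\alpha$ to 1. The general case is recovered by reading $\alpha u$, $\alpha\Delta$, $\alpha^2G$, $\alpha^{-1/2}x$, $\alpha^{-3/2}t$ for $u,\Delta,G,x,t$. Put

$$v=u-\tfrac12,\qquad \mu=\tfrac32-\Delta,\qquad f(v)=2v^3-\mu v .$$

Then (1.1) reads $u_t+F(u)_x=u_{xxx}+G_x$, with $F(u)=f(v)+\frac12(\Delta-1)$.

For $\mu>0$, the function $f$ has extrema $\pm f_m$ at $v=\mp v_l$, where

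$$v_l=\sqrt{\mu/6},\qquad f_m=\tfrac23\mu v_l=\tfrac12(1-2\Delta/3)^{3/2}.$$

The lower branch $v<-v_l$ and the upper branch $v>v_l$ are supercritical, and the middle branch is subcritical. For $\mu\le0$ we set $f_m=0$.

A steady hydraulic flow satisfies $f(v)=G-b$ for some constant $b$. It sends mass upstream at the rate $M=b+\frac12(1-\Delta)$. For $\mu>0$, a flow with $u\to0$ at both ends exists when $G_m\le F_m$, where $F_m=f_m+\frac12(\Delta-1)$. The crest-controlled flows of K13 have $v=-v_l$ at the crest and $M=G_m-F_m$. They exist for

$$F_m<G_m<2f_m. \tag{2.1}$$

### 2.2. Saturated flow

A solibore joins two states $\pm V$ and has speed $2V^2-\mu$. One that advances into undisturbed fluid has speed $\Delta-1$ and leaves behind the state $u=1$, whose characteristic speed is $\Delta$. If $\Delta<0$, a rarefaction wave then raises $v$ to $v_l$. For $\Delta<1$ this suggests the upstream profile $u=U(x/t)$, with

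$$U(\xi)=\begin{cases}0,&\xi<\Delta-1,\\ 1,&\Delta-1<\xi<\min(\Delta,0),\\ \frac12\Big(1+\sqrt{1+\frac23(\xi-\Delta)}\Big),&\Delta<\xi<0.\end{cases} \tag{2.2}$$

The level at the foot of the obstacle is then $v=V_*=\max(\frac12,v_l)$, and $b=-f(V_*)$. For $\Delta\ge1$ the solibore cannot move upstream, so we expect $M=0$. Accordingly we define

$$b_*=\begin{cases}f_m,&\Delta\le0,\\ \frac12|1-\Delta|,&\Delta\ge0,\end{cases}\qquad M_*=b_*+\tfrac12(1-\Delta). \tag{2.3}$$

For $\Delta<1$, direct integration gives $\int_{-\infty}^0U\,d\xi=M_*$.

Let $V_+(X)$ be the largest root of $f(V)=g(X)-b_*$, and let $V_c=V_+(0)$. Put $j_0=2f_m/\sqrt3$. For $|j|>j_0$ the equation $f(V)=j$ has a single real root $V$, and we set

$$\Gamma(j)=\frac12\Big(1-\frac{j_0^2}{j^2}\Big)\Big(\frac32V^2-\mu\Big)^2>0 .$$

For $\Delta<1$ our height condition is that $G_m-b_*>j_0$ and

$$\Gamma(G_m-b_*)>(\mu-2V_*^2)\,e^{3(V_*^2-V_c^2)/\mu}\Big(\frac\mu2-\frac{V_c^2}3\Big). \tag{2.4}$$

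The left side increases with $G_m$, and the right side decreases while it is positive. The condition therefore has the form $G_m>G_*(\Delta)$.

To estimate $G_*$, take $V_c^2=5\mu/6$, which corresponds to $G_m-b_*=\sqrt5f_m$. The left side of (2.4) is then $11\mu^2/480$. Since $(\mu-2y)e^{3y/\mu}$ decreases for $y\ge\mu/6$, the right side is at most $4e^{-2}\mu^2/27$, which is smaller. Also $b_*\le f_m$. Hence

$$G_*<b_*+\sqrt5f_m\le\frac{1+\sqrt5}{2}\,(1-2\Delta/3)^{3/2}. \tag{2.5}$$

### 2.3. Main results

Write $X=x/l$ and $T=t/l$. The phrase "in the limit" means $l\to\infty$ and $T\to\infty$ independently, with $\Delta$ and $g$ fixed.

**Theorem 1.** *Let $\Delta<1$ and $G_m>G_*(\Delta)$. Then, in the limit,*

$$\frac1t\int_{-\infty}^0|u(x,t)-U(x/t)|^2dx\to0,\qquad \frac1t\int_{-\infty}^0u(x,t)\,dx\to M_*. \tag{2.6}$$

*Moreover, for every compact set $K\subset\{X<0\}\cup\{g>b_*+j_0\}$,*

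$$\frac1T\int_0^T\!\!\int_K|v-V_+|^2\,dX\,d\tau\to0. \tag{2.7}$$

**Theorem 2.** *Let $\Delta\ge1$, with $G_m$ arbitrary.*

*(a) The limit (2.7) holds for every compact set $K\subset\{|g-b_*|>j_0\}$.*

*(b) If $\Delta>1$, then for every $l$ we have $\|u(\cdot,t)\|_{L^2}\le2\|G\|_{L^2}/(\Delta-1)$ and $\int_{-\infty}^0u\,dx=O(t^{1/2})$.*

*(c) If $\Delta=1$, the first limit in (2.6) holds with $U=0$.*

**Theorem 3.** *Let $\Delta<1$ and $G_m>F_m$. Then*

$$\liminf_{l\to\infty}\ \liminf_{t\to\infty}\ \frac1t\int_{-\infty}^0u\,dx\ \ge\ \min\Big\{G_m-F_m,\ \frac{1-\Delta}2\Big\}.$$

These results also bear on the range (2.1), as classified in the arXiv version of K13.

- That range includes points with $1<\Delta<9/8$, where the classification gives an expanding downstream bore. Theorem 2(b) rules this out.
- As $\Delta\uparrow1$, $G_*\to1/9$, whereas $2f_m\to3^{-3/2}\approx0.19$. So crest control also fails on an open part of (2.1) with $\Delta<1$.
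- Where K13 predicts an ordinary upstream undular bore, the minimum in Theorem 3 is $G_m-F_m$. The predicted flux is thus a rigorous lower bound there.

## 3. Dispersive balance laws

### 3.1. Momentum and energy

Put $\epsilon=1/l\le1$, $p=\epsilon v_X$ and $r=\epsilon^2v_{XX}$, and let $\tau\in[0,T]$ be the running slow time. Equation (1.1) becomes

$$v_\tau+[f(v)-g-r]_X=0. \tag{3.1}$$

Let $V(X)$ be any smooth function and $w=v-V$. Multiplying (3.1) by $w$ gives

$$\tfrac12(w^2)_\tau+\mathcal S_X=g'w-V'[f(v)-f(V)]+\epsilon^2\big[\tfrac12(v^2)_{XXX}-Vv_{XXX}\big], \tag{3.2}$$

where

$$\mathcal S=\tfrac32p^2+\int_V^v(y-V)f'(y)\,dy=\tfrac32p^2+w^2\Big[\tfrac32\big(v+\tfrac13V\big)^2+\tfrac13V^2-\tfrac12\mu\Big]. \tag{3.3}$$

Next, for any constant $b$, put

$$j=g-b,\qquad m=f(v)-j-r,\qquad e=\tfrac12p^2+\tfrac12v^4-\tfrac12\mu v^2-jv.$$

Since $v_\tau=-m_X$, we have $e_\tau+[\frac12m^2+\epsilon^2v_Xm_X]_X=0$. Expanding the flux gives

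$$e_\tau+\big[\mathcal Q-3\epsilon g'p-\epsilon^2g''v-\epsilon^2e_{XX}\big]_X=0,\qquad \mathcal Q=\tfrac12\big(f(v)-j\big)^2+2f'(v)p^2+\tfrac32r^2. \tag{3.4}$$

For the choice $b=\frac12(\Delta-1)$ we have, up to a function of $X$ alone,

$$e=\eta+\tfrac12(\Delta-1)u^2-gu,\qquad \eta=\tfrac12p^2+\tfrac12\big(v^2-\tfrac14\big)^2. \tag{3.5}$$

### 3.2. An a priori bound

Let $\psi=(1+X^2)^{-1}$. Constants $C$ are independent of $\epsilon$ and of time.

**Lemma 1.** *For all $T\ge0$,*

$$\int_{-\infty}^0\eta(X,T)\,dX+\int_0^T\!\!\int\psi\,(v^6+p^2)\,dX\,d\tau\le C(1+T).$$

*Proof.* Take (3.4) with $b=\frac12(\Delta-1)$, and add $1-\Delta$ times (3.2) with $V=-\frac12$. By (3.5) the resulting density is $\eta-gu$, and its flux vanishes at infinity. Integrate against $\Psi=\int_X^\infty\psi$. Since $g$, its derivatives and $\psi''$ are $O(\psi)$,

$$\frac d{d\tau}\int\Psi(\eta-gu)\le-\int\psi\mathcal Q+C\int\psi(1+v^4+p^2).$$

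Now $\mathcal Q\ge\frac32r^2+v^6-2|\mu|p^2-C$ and $\int\psi p^2=\int(\frac12\epsilon^2\psi''v^2-\psi vr)$. By Young's inequality the right side is at most $C-\frac12\int\psi(v^6+p^2)$. Finally, $\eta-gu\ge\frac12\eta-Cg$, and $\Psi\ge\pi/2$ for $X\le0$. ∎

We call a term *negligible* if its integral over $(0,\tau)$ is $o(T)$ in the limit, uniformly for $\tau\le T$. By Lemma 1, any term bounded by $C\epsilon\int\psi(1+v^6+p^2)\,dX$ is negligible.

### 3.3. The sign of the energy flux

The term $2f'p^2$ in $\mathcal Q$ is negative on the middle branch. The next lemma shows that this can be compensated.

**Lemma 2.** *Let $\chi\ge0$ be smooth, with compact support in $\{|j|>j_0\}$, and let $V$ be the root of $f(V)=j$ there. Then, up to negligible terms,*

$$\int\chi\mathcal Q\,dX\ge\int\chi\,\Gamma(j)(v-V)^2dX .$$

*Proof.* By the symmetry $(v,j)\mapsto(-v,-j)$ we may assume $j>0$. If $\mu\le0$, put $B=0$. Otherwise put $\nu=2f_m/j<\sqrt3$ and

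$$B(v,j)=\begin{cases}\nu\,(f(v)-j),&v\le-v_l,\\ 2f_m^2/j-2f(v),&|v|\le v_l,\\ \nu\,(j-f(v)),&v\ge v_l.\end{cases}$$

This function is $C^1$ in $v$, and $B_v+2f'\ge0$ everywhere. Also $|B|\le\nu|f-j|$. On $[-v_l,v_l]$ this holds because $B$ and $j-f>0$ are affine in $f$, with equality at both ends. Using $\frac32r^2+Br\ge-\frac16B^2$, we obtain

$$\mathcal Q+B_vp^2+Br\ge\tfrac12\big(1-j_0^2/j^2\big)(f-j)^2 .$$

We have $B_vp^2+Br=\epsilon(Bp)_X-\epsilon B_jg'p$, with $|B|+|B_j|\le C(1+|v|^3)$. The integral of this expression against $\chi$ is therefore negligible. Finally,

$$f(v)-j=(v-V)\big[2(v+\tfrac12V)^2+\tfrac32V^2-\mu\big],$$

and $\frac32V^2>\mu$ because $j>f_m$. ∎

## 4. Upstream closure

### 4.1. Flow over the obstacle, $\Delta<1$

We now prove Theorem 1, beginning with (2.7).

*Reference state.* Fix a small $\delta>0$, and put $V_0^2=V_*^2+\delta<\mu/2$ with $V_0>0$. Let $b=-f(V_0)$, and let $V(X)$ be the largest root of $f(V)=g-b$. Then $V\ge V_0>v_l$, so $V$ is smooth and its derivatives are $O(\psi)$. Also $V\to V_+$ uniformly as $\delta\to0$. Define

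$$\beta(X)=(\mu-2V_0^2)\,e^{3(V_0^2-V^2)/\mu}>0 .$$

For the far field, let $A_*(\xi)=\max\{\frac14,(\xi+\mu)/6\}$, which equals $(U-\frac12)^2$ for $\xi<0$. By rounding off its corners, choose a smooth function $A$ with the following properties:

- $0\le A'\le C$, with $C$ independent of $\delta$;
- $A=V_0^2$ for $\xi\ge-\delta$;
- $A=A_*$ on $\xi<0$, outside two intervals of length $O(\delta)$.

Put $a=A\big(X/(1+\tau)\big)$. Since $A_*'(6A_*-\mu-\xi)=0$, the residual $R=a_\tau+(6a-\mu)a_X$ satisfies

$$\|R\|_{L^2}\le C\delta^{1/2}(1+\tau)^{-1/2}, \tag{4.1}$$

with $C$ independent of $\delta$.

*Cut-offs.* By (2.4) and continuity, there are $X_1>0$ and $\lambda\in(0,1)$ such that, for all small $\delta$,

$$j>j_0\quad\text{and}\quad(1-\lambda)\Gamma(j)>\beta\big(\tfrac12\mu-\tfrac13V^2\big)\qquad\text{on }[-X_1,0]. \tag{4.2}$$

Take any $X_2>0$ with $g(X_2)>b_*+j_0$. Choose smooth non-increasing functions $\chi_1,\chi_2$ as follows:

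- $\chi_1=1$ for $X\le-X_1$, $\chi_1>0$ for $X<0$, and $\chi_1=0$ for $X\ge0$;
- $\chi_2=1$ for $X\le0$, $\chi_2'<0$ on $(0,X_2)$, and $\chi_2=0$ for $X\ge X_2$.

Set $\phi=(1-\lambda)\chi_1+\lambda\chi_2$.

*The functional.* With $w=v-V$, define $\Lambda=\phi E+\frac12\chi_1\beta w^2+Z$, where

$$E=\tfrac12p^2+\tfrac12(v^2-V^2)^2+\big(V^2-\tfrac12\mu\big)w^2,\qquad Z=(V_0^2-a)v^2+\tfrac12(a^2-V_0^4).$$

The density $E$ differs from $e$ by a function of $X$ alone.

For $X\le-X_1$, $\Lambda$ equals $\frac12p^2+\frac12(v^2-a)^2$ plus a quadratic polynomial in $v$ with coefficients $O(g)$. The main part takes the same value on both sides of a solibore. It is the relative entropy of the KdV variable $v^2+p$ of Miura (1968), which is constant across one of the two solibores; Merle & Vega (2003) used this correspondence in stability theory.

On the bounded interval $[-X_1,X_2]$ the quartic term of $E$ dominates, and $\phi\ge\lambda$ for $X\le0$. Hence

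$$\int\Lambda\,dX\ge\frac\lambda4\int_{-\infty}^0(v^2-a)^2dX-C_\delta,\qquad \int\Lambda\,dX\Big|_{\tau=0}\le C_\delta. \tag{4.3}$$

*Its rate of change.* Since $g'=f'(V)V'$, the first two terms on the right of (3.2) add up to $-2V'w^2(v+2V)$. Equations (3.2) and (3.4) therefore give, up to negligible terms,

$$\int\big(\phi E+\tfrac12\chi_1\beta w^2\big)_\tau\,dX=I-D_1-D_2,$$

$$D_1=\int\chi_1\big[-\beta'\mathcal S+2\beta V'w^2(v+2V)\big],\qquad D_2=\int|\chi_1'|\big[(1-\lambda)\mathcal Q+\beta\mathcal S\big]+\lambda\int|\chi_2'|\mathcal Q .$$

Here $I$ is the value of $\mathcal Q+\beta\mathcal S$ at $X=-\infty$. With $d=V_0^2-\frac14$, it is $I=d^2(\frac12+V_0^2-\frac12\mu)$.

For $Z$ we use (3.2) with $V=0$. Write $J(y)=3y^2-\mu y$, so that

$$J(v^2)=J(a)+(6a-\mu)(v^2-a)+3(v^2-a)^2.$$

Integration by parts gives

$$\begin{aligned}\int Z_\tau\,dX={}&d\,J(\tfrac14)-\int_{1/4}^{V_0^2}J(y)\,dy-3\int a_X\big[p^2+(v^2-a)^2\big]-\int R\,(v^2-a)\\&+2\int(V_0^2-a)g'v+\epsilon^2\int a_{XXX}v^2 .\end{aligned}$$

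The first two terms add up to $-I$, and the third is non-positive. By (4.1) and Lemma 1, the fourth is at most $C\delta^{1/2}$, with $C$ independent of $\delta$. The last two are negligible by Lemma 1. Indeed, $|g'|\le C_\delta\psi/(1+\tau)$ on the support of $V_0^2-a$, and $|a_{XXX}|\le C_\delta(1+\tau)^{-3}$ on a subinterval of $X<0$ of length $O(1+\tau)$. Thus, up to negligible terms,

$$\frac d{d\tau}\int\Lambda\,dX+D_1+D_2\le C\delta^{1/2}. \tag{4.4}$$

*Sign of the dissipation.* Put $k=v_l^2/V\le v_l$, so that $\beta'=-\beta V'/k$. Completing the square in (3.3),

$$\mathcal S+2kw^2(v+2V)=\tfrac32p^2+w^2\Big[\tfrac32\Big(v+\frac{V+2k}3\Big)^2+\frac{V^2+v_l^2-2k^2}3\Big]\ge\frac{f'(V)}{18}\,w^2 .$$

Since $V'\ge0$ on the support of $\chi_1$, it follows that

$$D_1\ge\int\frac{\chi_1\beta Vg'}{3\mu}\,w^2 .$$

By Lemma 2, (3.3) and (4.2), we also have $D_2\ge\lambda\int|\chi_2'|\Gamma(j)w^2$, up to negligible terms. Integrating (4.4) and using (4.3), we obtain, uniformly for $\tau\le T$,

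$$\frac\lambda4\int_{-\infty}^0(v^2-a)^2dX+\int_0^\tau\!\!\int\Big[\frac{\chi_1\beta Vg'}{3\mu}+\lambda|\chi_2'|\Gamma(j)\Big]w^2\,dX\,d\tau'\le C\delta^{1/2}T+o(T). \tag{4.5}$$

As $\delta\to0$, the weight in brackets tends uniformly to a continuous function that is positive for $X<X_2$, $X\ne0$. Pass to the limit in (4.5) and then let $\delta\to0$. This gives (2.7) away from $X=0$. A small neighbourhood of $X=0$ contributes little, by Lemma 1 and Hölder's inequality. So (2.7) is proved.

Put $a_*=A_*(X/\tau)$. Since $\int_{-\infty}^0(a-a_*)^2dX\le C(1+\delta\tau)$, the estimate (4.5) also gives

$$\sup_{\tau\le T}\int_{-\infty}^0(v^2-a_*)^2dX=o(T). \tag{4.6}$$

### 4.2. The upstream solibore

Estimate (4.6) determines $|v|$ upstream. It remains to find the sign of $v$. Let $c=\Delta-1$.

*Ahead of the solibore.* For $X<c\tau$ we have $a_*=\frac14$. With $V=-\frac12$ and $y=v^2-\frac14$, formula (3.3) gives

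$$\mathcal S-\tfrac12cu^2=\tfrac32p^2+u\big(\tfrac32v+\tfrac14\big)y\ge-C(|y|+y^2).$$

Fix $\gamma>0$. Let $\zeta$ be smooth and non-increasing, equal to 1 on $(-\infty,-2]$ and to 0 on $[-1,\infty)$. Integrate (3.2) against $\zeta\big((X-c\tau)/\gamma T\big)$. The forcing and the $\epsilon^2$ term are negligible by Lemma 1. Up to these terms,

$$\frac d{d\tau}\int\tfrac12\zeta u^2\le\frac C{\gamma T}\int_{c\tau-2\gamma T}^{c\tau}(|y|+y^2)\,dX=o(1),$$

by (4.6). The strip $c\tau-2\gamma T<X<c\tau$ contributes at most $C\gamma T+o(T)$ to $\int u^2$. Since $\gamma$ is arbitrary,

$$\sup_{\tau\le T}\int_{-\infty}^{c\tau}u^2dX=o(T). \tag{4.7}$$

*Behind the solibore.* Let $\omega(X)$ rise smoothly from 0 to 1 across $[(c-2)T,(c-1)T]$, on the scale $T$, and fall back to 0 across $[-1,0]$. By (3.1),

$$\frac d{d\tau}\int\omega u=\int\omega'\,[f(v)-g]-\epsilon^2\int\omega'''u .$$

The last term is negligible. On the left interval the mean of $f(v)-g$ tends to $f(-\frac12)=\frac12(1-\Delta)$. This follows from (4.7) and the $L^4$ bound in Lemma 1. On the right interval its time average tends to $-b_*$, by (2.7) and the $L^6$ bound. Hence $\int\omega u\,dX=M_*T+o(T)$ at $\tau=T$.

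The same calculation without the left cut-off gives the second limit in (2.6), because $\int_{-1}^0|u|\,dX=O(T^{1/4})$ by Lemma 1.

Now use (4.7) and $\int U\,d\xi=M_*$. At $\tau=T$ we get

$$\int_{cT}^0(v-\sqrt{a_*})\,dX=o(T).$$

The positive part of the integrand is at most $2|v^2-a_*|$, whose integral is $o(T)$ by (4.6). Therefore $\int_{cT}^0|v-\sqrt{a_*}|\,dX=o(T)$. Interpolation with the $L^4$ bound gives the same estimate for the square. Together with (4.7), this is the first limit in (2.6). Theorem 1 is proved. ∎

### 4.3. Fast oncoming flow, $\Delta\ge1$

Here $b_*=\frac12(\Delta-1)$, so the energy density is (3.5), which is bounded below by $-Cg$.

For Theorem 2(a), integrate (3.4) against a weight $\phi$ that decreases from 1 to 0, with $\phi'$ compactly supported in $\{|j|>j_0\}$ and negative on $K$. Lemma 2 gives

$$\int_0^T\!\!\int|\phi'|\,\Gamma(j)\,(v-V_+)^2\,dX\,d\tau=o(T).$$

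For (b) and (c), integrate (3.4) over the whole line:

$$\int\big[\eta+\tfrac12(\Delta-1)u^2\big]dX=\int gu\,dX. \tag{4.8}$$

If $\Delta>1$, this gives the stated $L^2$ bound and a bound in $H^1$. In particular $|F(u)|\le C|u|$. Take a cut-off that falls from 1 to 0 across $0<x<L$. By (1.1), the mass weighted by this cut-off changes at a rate $O(L^{-1/2})$, and it differs from $\int_{-\infty}^0u\,dx$ by $O(L^{1/2})$. The choice $L=t$ proves (b).

If $\Delta=1$, then (4.8) gives $\int\eta\,dX\le C$. So (4.6) holds with $a_*=\frac14$, and the proof of (4.7) applies with $c=0$. This proves (c). ∎

### 4.4. Obstacles of any transcritical height

We prove Theorem 3 in the original variables. Put

$$\theta=\int_{-\infty}^xu\,dx'-\tfrac12x,\qquad \rho=e^{-2\theta}.$$

The function $\rho$ is the squared eigenfunction associated with Miura's map. From $\theta_x=v$ and $\theta_t=G-F(u)+u_{xx}$ we find

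$$\rho_t+\big[(6v^2-\mu)\rho-\rho_{xx}\big]_x=-(2G+1-\Delta)\rho. \tag{4.9}$$

Let $0<M<\min\{G_m-F_m,\frac12(1-\Delta)\}$. Choose constants $u_1\in(0,\frac12)$ and $u_2<0$ with $F(u_1),F(u_2)\le-M$. This is possible because $F(\frac12)=-\frac12(1-\Delta)$.

Let $\hat u(x/l)$ fall smoothly from $u_1$ to $u_2$ within the interval where $G>F_m+M$. Since $F\le F_m$ for $u\le\frac12$, we have $F(\hat u)-G\le-M$ everywhere. Put $\hat v=\hat u-\frac12<0$ and $\varphi=\exp(2\int_0^x\hat v\,dx')$. Then $\varphi'<0$, and $\varphi\rho$ decays exponentially at both ends.

Multiply (4.9) by $\varphi$ and integrate. Use $v^2\ge2v\hat v-\hat v^2$ and $2v\rho=-\rho_x$. This gives

$$\begin{aligned}\frac d{dt}\int\varphi\rho&\le\int\big[6(\varphi'\hat v)'-(6\hat v^2+\mu)\varphi'-\varphi'''-(2G+1-\Delta)\varphi\big]\rho\\&=2\int\big[F(\hat u)-G+O(l^{-1})\big]\varphi\rho\ \le\ -2(M-C/l)\int\varphi\rho .\end{aligned}$$

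Jensen's inequality on $[-1,0]$ now yields $\int_{-1}^0\theta\,dx\ge(M-C/l)t-C_l$. By Lemma 1, the left side differs from $\theta(0,t)=\int_{-\infty}^0u\,dx$ by $O(t^{1/4})$. Theorem 3 follows. ∎

## 5. Downstream closure

The theorems follow the flow down the lee slope only as far as $G=b_*+j_0$. We complete the picture by a formal construction of the kind used by Grimshaw & Smyth (1986) and K13, with the leap condition of Johnson & Clarke (1999). **The statements of this section are not proved for the initial-value problem.**

### 5.1. The trapped solibore

Let $\Delta<1$. If the flow stayed on the upper branch, it would leave the obstacle at the level $V_*$. Its return to $u=0$ would require a solibore of speed $2V_*^2-\mu<0$, which cannot move downstream. The change of branch must therefore occur on the obstacle.

On the scale of the jump, $G$ is constant and $v_{xx}=f(v)-(G-b_*)$. This equation connects the two outer branches only if $G=b_*$. The connection is

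$$v=-\kappa\tanh\kappa(x-x_s),\qquad \kappa=\sqrt{\mu/2},\qquad G(x_s)=b_* .$$

A displaced solibore has speed $2V_+^2-\mu=(G-b_*)/V_+$, so the root $x_s$ on the lee side is attracting.

For $1<\Delta<\frac32$ the stream arrives on the lower branch. It rises through one solibore and descends through another, at the two roots of $G=b_*$.

### 5.2. The downstream bore

Beyond $x_s$ the flow follows the lower branch to the level $u^d$, given by the smallest root of $f(v)=-b_*$. The regimes are as follows.

| Range | Upstream wave | $M_*$ | Trapped solibores | $u^d$ |
|---|---|---|---|---|
| $\Delta\le0$ | solibore, plateau, rarefaction | $f_m+\frac12(1-\Delta)$ | one | $\frac12-\sqrt{1-2\Delta/3}$ |
| $0\le\Delta<1$ | solibore, plateau | $1-\Delta$ | one | $\frac14\big(1-\sqrt{9-8\Delta}\big)$ |
| $1<\Delta<\frac32$ | none | $0$ | two | $0$ |

For $\Delta<1$, the step from $u^d$ to 0 is resolved by the cnoidal bore of K13, §4.2. Its edges have speeds $\Delta-2u^d(1-u^d)$ and $\Delta-12u^d(1-u^d)$. The first is positive, and equals $1+\mu/3$ for $\Delta\le0$, so the bore is always detached.

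The wave resistance $\int uG_x\,dx$ is the change in $\frac32v^4-\frac12\mu v^2$ from $V_*$ to $u^d-\frac12$. It is independent of the obstacle, and equals $\frac38\mu^2$ for $\Delta\le0$.

This construction needs only $G_m>b_*$. It therefore supplies a formal solution throughout the transcritical region that K13 leaves open for $\alpha>0$. For $\Delta\le0$, its far field matches that of the crest-controlled flow at $G_m=2f_m$. At lower heights it coexists with the previously known flows, which suggests hysteresis.

## 6. Conclusion

We have extended the classification of transcritical Gardner flows with $\alpha>0$ to obstacles too high for crest control. For $\alpha\Delta<1$ and heights above $G_*$, the upstream solibore, the saturated mass flux and the supercritical crest flow are proved to develop from rest. For broad transcritical obstacles of every height, the threshold for lasting upstream influence is $\alpha\Delta=1$.

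Three questions remain open. The trapped solibores and the downstream bore have been obtained only formally. For $\Delta<1$ and heights in the band $2f_m<G_m\le G_*$, whose width is bounded by (2.5), we have proved only the lower bound of Theorem 3. Finally, the proofs rely on the positive sign of the quartic energy, so they do not apply to $\alpha<0$.

## References

Baines, P. G. & Johnson, E. R. 2016 Non-linear topographic effects in two-layer flows. *Front. Earth Sci.* **4**, 9.

Dafermos, C. M. 1979 The second law of thermodynamics and stability. *Arch. Rat. Mech. Anal.* **70**, 167–179.

Grimshaw, R. H. J., Chan, K. H. & Chow, K. W. 2002 Transcritical flow of a stratified fluid: the forced extended Korteweg–de Vries model. *Phys. Fluids* **14**, 755–774.

Grimshaw, R. H. J. & Smyth, N. F. 1986 Resonant flow of a stratified fluid over topography. *J. Fluid Mech.* **169**, 429–464.

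Haynes, P. H., Johnson, E. R. & Hurst, R. G. 1993 A simple model of Rossby-wave hydraulic behaviour. *J. Fluid Mech.* **253**, 359–384.

Johnson, E. R. & Clarke, S. R. 1999 Dispersive effects in Rossby-wave hydraulics. *J. Fluid Mech.* **401**, 27–54.

Kamchatnov, A. M., Kuo, Y.-H., Lin, T.-C., Horng, T.-L., Gou, S.-C., Clift, R., El, G. A. & Grimshaw, R. H. J. 2012 Undular bore theory for the Gardner equation. *Phys. Rev. E* **86**, 036605.

Kamchatnov, A. M., Kuo, Y.-H., Lin, T.-C., Horng, T.-L., Gou, S.-C., Clift, R., El, G. A. & Grimshaw, R. H. J. 2013 Transcritical flow of a stratified fluid over topography: analysis of the forced Gardner equation. *J. Fluid Mech.* **736**, 495–531; arXiv:1305.3316.

Kato, T. 1983 On the Cauchy problem for the (generalized) Korteweg–de Vries equation. *Adv. Math. Suppl. Stud.* **8**, 93–128.

Lawrence, G. A. 1993 The hydraulics of steady two-layer flow over a fixed obstacle. *J. Fluid Mech.* **254**, 605–633.

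Melville, W. K. & Helfrich, K. R. 1987 Transcritical two-layer flow over topography. *J. Fluid Mech.* **178**, 31–52.

Merle, F. & Vega, L. 2003 $L^2$ stability of solitons for KdV equation. *Int. Math. Res. Not.* **2003** (13), 735–753.

Miura, R. M. 1968 Korteweg–de Vries equation and generalizations. I. A remarkable explicit nonlinear transformation. *J. Math. Phys.* **9**, 1202–1204.
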